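\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A short proof of the extinction-extinguishing dichotomy}
\smallskip
\centerline{\Large\bf for a stochastic Lotka-Volterra type system}

\bigskip\bigskip

{\narrower
\noindent{\bf Abstract.}
Let $X$ and $Y$ be continuous-state nonlinear branching processes such that $X$ suppresses $Y$. Ren, Xiong, Yang and Zhou found conditions under which the probability that $Y$ hits zero is zero, one, or strictly in between. We give a short proof of all their main theorems, for general coefficients and general L\'evy measures. The only probabilistic tools are It\^o's formula and Doob's martingale theorems. Since neither a comparison theorem nor the Markov property is used, the results hold for every solution of the system, and several of the original hypotheses can be dropped.
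\par}

\section{Introduction and main results}

\subsection{Background, the model and the approach}

Stochastic Lotka-Volterra systems describe competing species under random fluctuations. For diffusion models, quasi-stationarity is studied in Cattiaux and M\'el\'eard \cite{CM}, and coexistence in Hening and Nguyen \cite{HN}. A population that dies out may do so in two ways. It becomes \emph{extinct} if it hits zero in finite time, and it \emph{extinguishes} if it tends to zero while staying positive. Grey \cite{Grey} separated the two behaviors for continuous-state branching processes, and Li et al.\ \cite{LYZ} gave criteria for processes with nonlinear branching rates.

Ren et al.\ \cite{RXYZ} took up this question for two populations with a one-sided interaction. Their model is
\begin{equation}\label{sde}
\left\{\begin{aligned}
X_t&=X_0-\int_0^t a_1(X_s)\dd s+\int_0^t a_2(X_s)^{1/2}\dd B_s
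+\int_0^t\!\int_0^\infty\!\int_0^{a_3(X_{s-})}z\,\tilde M(\dd s,\dd z,\dd u),\\
Y_t&=Y_0-\int_0^t[b_1(Y_s)+\kappa(X_s)\theta(Y_s)]\dd s+\int_0^t b_2(Y_s)^{1/2}\dd W_s\\
&\qquad+\int_0^t\!\int_0^\infty\!\int_0^{b_3(Y_{s-})}z\,\tilde N(\dd s,\dd z,\dd u).
\end{aligned}\right.
\end{equation}
Here $X_0,Y_0>0$ are constants, $B,W$ are Brownian motions, and $\tilde M,\tilde N$ are compensated Poisson random measures with intensities $\dd s\,\mu(\dd z)\dd u$ and $\dd s\,\nu(\dd z)\dd u$. The four noises are independent and are taken relative to one filtration satisfying the usual conditions. The measures $\mu,\nu$ on $(0,\infty)$ are nonzero and integrate $z\wedge z^2$.

The six main theorems of \cite{RXYZ} describe the extinction probability of $Y$. Most are proved with Foster-Lyapunov type criteria, in the tradition of Chen \cite{Chen} and Meyn and Tweedie \cite{MT}, applied to test functions of power or exponential type. The proofs also rely on the one-dimensional theory of \cite{LYZ}, a time change, a multiscale upper bound for the path of $X$, and a comparison theorem.

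The closest later work is Xiong et al.\ \cite{XYZ}, on two-way competition with power coefficients and stable jumps. There the multiscale argument is replaced by a test function of the form $(x^\beta/y)^r+y^\delta$, which gives survival from suitable small initial values. General initial values are then handled by an irreducibility theorem and a comparison theorem, and extinction is proved by the methods of \cite{RXYZ}. Interactions with other signs are studied in \cite{XYZ2,JXXY}.

Our proof has three ingredients. The first is a single inequality for the generator on monomials (Lemma \ref{power}), which contains all the estimates near the axes. The second is a pair of classical supermartingale facts (Section 2). The first of these is a pathwise statement and gives the two almost sure results directly. The third ingredient is one accessibility lemma (Lemma \ref{access}), proved with a product of two truncated powers. It gives both ``extinction has positive probability'' and ``survival has positive probability'' from every initial value, by leading the process into a set that it may never leave. This removes the comparison theorem and the exponential test functions altogether.

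Several ideas are borrowed. The ratio $y/x^\beta$, the constant $m$ below and the comparison of powers with logarithms come from \cite[Sections 3.6 and 3.7]{RXYZ}. The test function in Section 3.5 is the one of \cite{XYZ} just mentioned. That paper also proves irreducibility by means of a test function, in the spirit of Hopf's barrier argument; Lemma \ref{access} isolates a weaker property, which suffices here and is quickly verified for general coefficients.

The results are stated in Section 1.2. Section 2 contains the two supermartingale criteria, and Section 3 the proofs. No result of the papers cited above is used.

\subsection{Main results}

We use the notion of solution from \cite{RXYZ}.

\begin{definition}\label{def}
For a c\`adl\`ag adapted process $Z=(X,Y)$, put $\gamma_n:=\inf\{t\ge0:Z_t\notin[1/n,n]^2\}$ and $\zeta:=\lim_n\gamma_n$. We call $Z$ a solution of \eqref{sde} if the equations hold up to each $\gamma_n$, and $X_t=\limsup_n X_{\gamma_n-}$, $Y_t=\limsup_n Y_{\gamma_n-}$ for $t\ge\zeta$.
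\end{definition}

From now on $Z$ is any solution, and $\tau_0^Y:=\inf\{t\ge0:Y_t=0\}$. For $x,y>0$ define
\begin{align*}
G_1(x)&:=\frac{a_1(x)}{x}+\frac{a_2(x)}{2x^2}+a_3(x)\int_0^\infty\Big[\frac zx-\ln\Big(1+\frac zx\Big)\Big]\mu(\dd z),\\
G_2(y)&:=\frac{b_1(y)}{y}+\frac{b_2(y)}{2y^2}+b_3(y)\int_0^\infty\Big[\frac zy-\ln\Big(1+\frac zy\Big)\Big]\nu(\dd z),
\end{align*}
and $I(x,y):=\kappa(x)\theta(y)/y$. In \cite{RXYZ} the first two functions are called $G_{1,0}$ and $G_{2,0}$. The standing assumptions are:
\begin{itemize}
\item[(C1)] $a_i,b_i$ $(i=1,2,3)$, $\theta$ and $\kappa$ are nonnegative Borel functions, bounded on bounded intervals;
\item[(C2)] $G_1$ and $G_2$ are bounded on $(0,c]$ for every $c>0$;
\item[(C3)] $a_2+a_3$ and $b_2+b_3$ are bounded away from zero on compact subsets of $(0,\infty)$.
\end{itemize}

The first two theorems decide whether extinction is possible.

\begin{theorem}\label{A}
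If $\sup_{0<u\le c^*}\theta(u)/u<\infty$ for some $c^*>0$, then $\Prob\{\tau_0^Y<\infty\}=0$.
\end{theorem}

\begin{theorem}\label{B}
If there are $0<c_1<c^*$ and $\vartheta\in[0,1)$ with
\[
\inf_{c_1\le u\le c^*}\kappa(u)>0\quad\text{and}\quad\inf_{0<u\le c^*}\theta(u)u^{-\vartheta}>0,
\]
then $\Prob\{\tau_0^Y<\infty\}>0$.
\end{theorem}

To decide whether extinction is certain, we need power bounds near zero.

\begin{condition}\label{cond}
Let $\vartheta\in[0,1)$, $c^*,c_\theta,a,b,\varkappa>0$ and $p,q\ge0$. For all $0<u\le c^*$:
\begin{itemize}
\item[\rm(i)] $G_1(u)\le au^p$, \ $G_2(u)\ge bu^q$, \ $\theta(u)\ge c_\theta u^\vartheta$, \ $\kappa(u)\ge u^\varkappa$;
\item[\rm(ii)] $G_1(u)\ge au^p$, \ $G_2(u)\le bu^q$, \ $\theta(u)\le c_\theta u^\vartheta$, \ $\kappa(u)\le u^\varkappa$.
\end{itemize}
\end{condition}

Given these constants, set
\[
\beta:=\frac{\varkappa}{q+1-\vartheta},\qquad \Phi(w):=bw^q+c_\theta w^{\vartheta-1},\qquad m:=\inf_{w>0}\Phi(w)>0.
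\]

\begin{theorem}\label{C}
Assume Condition \ref{cond}{\rm(i)}. If $p>\beta q$, or if $p=\beta q$ and $\beta a<m$, then $\Prob\{\tau_0^Y<\infty\}=1$.
\end{theorem}

\begin{theorem}\label{D}
Assume Condition \ref{cond}{\rm(ii)}. If $p<\beta q$, or if $p=q=0$ and $\beta a>b$, then $\Prob\{\tau_0^Y<\infty\}<1$.
\end{theorem}

\begin{remark}
These statements contain the six main theorems of \cite{RXYZ}. Theorems \ref{A} and \ref{B} give Theorems 1.4 and 1.5 there (the inequality $c_1<c^*$ is implicit in the latter). We have $m=b$ for $q=0$, and for $q>0$ the weighted arithmetic-geometric mean inequality gives
\[
m=(q+1-\vartheta)\Big(\frac b{1-\vartheta}\Big)^{\frac{1-\vartheta}{q+1-\vartheta}}\Big(\frac{c_\theta}q\Big)^{\frac q{q+1-\vartheta}}.
\]
So Theorem \ref{C} is the union of Theorems 1.7 and 1.9 there, and Theorem \ref{D} covers Theorems 1.8 and 1.10.

The following assumptions of \cite{RXYZ} are not needed: uniqueness of the solution; that $\mu$ charges every interval; the lower bound on $a_2,a_3$ near zero in Theorem 1.5; and the Lipschitz and monotonicity assumptions in Theorems 1.8 and 1.10. The critical case of \cite[Conjecture 1.11]{RXYZ} is not addressed here.
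\end{remark}

\begin{example}
Let $\kappa(u)=u^\varkappa$ and $\theta(u)=c_\theta u^\vartheta$, and suppose that $G_1(u)\sim au^p$ and $G_2(u)\sim bu^q$ as $u\to0$. This includes the power coefficients and stable measures of \cite[Example 1.12]{RXYZ}. If $\vartheta\ge1$, the extinction probability is $0$. If $0\le\vartheta<1$, it is $1$ for $p>\beta q$, and it lies in $(0,1)$ for $p<\beta q$.
\end{example}

\section{Two supermartingale criteria}

Let $Q:=(0,\infty)^2$. On each compact subinterval of $[0,\zeta)$, the path of $Z$ stays in a compact subset of $Q$. All jumps are upward, so $\gamma_n<\infty$ implies $Z_{\gamma_n}\in Q$, and then $\gamma_n<\zeta$ by right continuity. Hence the stopping times $\zeta_n:=n\wedge\gamma_n$ are smaller than $\zeta$ and increase to $\zeta$.

A \emph{test function} is a finite linear combination of products $f(x)g(y)$, where $f,g\in C^2((0,\infty))$ grow at most linearly at infinity. Write $K_zf(u):=f(u+z)-f(u)-zf'(u)$ and
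\begin{align*}
L_1f&:=-a_1(x)f'(x)+\tfrac12a_2(x)f''(x)+a_3(x)\int_0^\infty K_zf(x)\mu(\dd z),\\
L_2g&:=-[b_1(y)+\kappa(x)\theta(y)]g'(y)+\tfrac12b_2(y)g''(y)+b_3(y)\int_0^\infty K_zg(y)\nu(\dd z).
\end{align*}
Define $L$ on test functions by linearity and $L(fg):=gL_1f+fL_2g$. For a test function $V$, the function $LV$ is bounded on compact subsets of $Q$, and by It\^o's formula
\begin{equation}\label{ito}
V(Z_{t\wedge\zeta_n})-\int_0^{t\wedge\zeta_n}LV(Z_s)\dd s,\quad t\ge0,\quad\text{is a martingale.}
\end{equation}
Indeed, on $[1/n,n]^2$ the coefficients are bounded, a jump of size $z$ changes $V$ by $O(z)$, and $\mu,\nu$ integrate $z\wedge z^2$.

The first criterion is a continuous-time form of the theorem of Robbins and Siegmund \cite{RS}. The second is the sublevel set estimate of Kushner \cite{Ku}. We include their proofs. Write $v^\pm:=\max(\pm v,0)$.

\begin{proposition}\label{conv}
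Let $V\ge0$ be a test function. Almost surely on $\{\int_0^\zeta(LV)^+(Z_t)\dd t<\infty\}$, the process $V(Z_t)$ has a finite limit as $t\uparrow\zeta$, and $\int_0^\zeta(LV)^-(Z_t)\dd t<\infty$.
\end{proposition}

\begin{proof}
Let $A^\pm_t:=\int_0^t(LV)^\pm(Z_s)\dd s$, fix $k\ge1$, and put $T:=\inf\{t<\zeta:A_t^+\ge k\}$. By \eqref{ito}, the process $S_t:=V(Z_t)+A_t^-+k-A_t^+$, stopped at $T\wedge\zeta_n$, is a nonnegative martingale starting from $V(Z_0)+k$. Doob's maximal and upcrossing inequalities give bounds that do not depend on $n$, so $S_t$ has a finite limit as $t\uparrow T\wedge\zeta$. On $\{A^+_\zeta<k\}$ we have $T=\infty$, and thus $V(Z_t)+A_t^-$ has a finite limit as $t\uparrow\zeta$. Since $V\ge0$ and $A^-$ is nondecreasing, both summands have finite limits. Now let $k\to\infty$.
\end{proof}

Call a set $U\subset Q$ \emph{accessible} if $\Prob\{Z_t\in U\text{ for some }t<\zeta\}>0$.

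\begin{proposition}\label{trap}
Let $V\ge0$ be a test function and $\eta>0$, and suppose that $LV\le0$ on $D:=\{V<\eta\}$. If $U\subset D$ is open and accessible, then for some $s\ge0$,
\[
\Prob\{s<\zeta,\ Z_s\in U,\ Z_t\in D\text{ for all }t\in[s,\zeta)\}>0.
\]
\end{proposition}

\begin{proof}
By right continuity there are a rational $s$ and an integer $k$ such that the event $\Lambda:=\{s<\zeta_k,\,Z_s\in U\}$ has positive probability. Let $T:=\inf\{t\in[s,\zeta):V(Z_t)\ge\eta\}$. For $n\ge k$, \eqref{ito} and optional stopping give
\[
\eta\,\Prob(\Lambda\cap\{T<\zeta_n\})\le\E[V(Z_{T\wedge\zeta_n});\Lambda]\le\E[V(Z_s);\Lambda].
\]
The right side is smaller than $\eta\,\Prob(\Lambda)$. Letting $n\to\infty$ we get $\Prob(\Lambda\cap\{T<\zeta\})<\Prob(\Lambda)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Preliminary results}

The definitions give at once
\begin{equation}\label{log}
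Lx\le0,\qquad Ly\le0,\qquad L(-\ln x)=G_1(x),\qquad L(-\ln y)=G_2(y)+I(x,y).
\end{equation}

\begin{lemma}\label{power}
For all real $\lambda,\rho\le1$,
\[
L(x^\lambda y^\rho)\le-x^\lambda y^\rho\big[\lambda(1-\lambda)G_1(x)+\rho(1-\rho)G_2(y)+\rho I(x,y)\big].
\]
\end{lemma}

\begin{proof}
For $v\ge0$ we have
\[
(1+v)^\lambda-1-\lambda v\le-\lambda(1-\lambda)[v-\ln(1+v)].
\]
Indeed, the right side minus the left side vanishes at $0$ together with its derivative, and its second derivative is $\lambda(1-\lambda)[(1+v)^\lambda-1](1+v)^{-2}\ge0$. Use this with $v=z/x$ in the jump term, and $-\lambda\le-\lambda(1-\lambda)$ in the drift term. This gives $L_1x^\lambda\le-\lambda(1-\lambda)x^\lambda G_1(x)$. The same bound holds for $L_2y^\rho$, with the additional term $-\rho y^\rho I(x,y)$.
\end{proof}

\begin{lemma}\label{life}
Almost surely, $X_t$ and $Y_t$ have finite limits $X_{\zeta-}$ and $Y_{\zeta-}$ as $t\uparrow\zeta$, and:
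\begin{itemize}
\item[\rm(i)] if $\zeta=\infty$, then $X_{\zeta-}=Y_{\zeta-}=0$ and $\int_0^\infty G_1(X_t)\dd t=\infty$;
\item[\rm(ii)] if $\zeta<\infty$, then $X_{\zeta-}>0$ and $Y_{\zeta-}=0$.
\end{itemize}
In particular $\tau_0^Y=\zeta$.
\end{lemma}

\begin{proof}
Lemma \ref{power} gives $L\sqrt x\le-\frac14\sqrt x\,G_1(x)$. By Proposition \ref{conv}, $X_t$ has a finite limit and $\int_0^\zeta\sqrt{X_t}\,G_1(X_t)\dd t<\infty$. The same holds for $Y$ and $G_2$. By (C3) and $\mu,\nu\ne0$, the functions $G_1,G_2$ are bounded away from zero on compact subsets of $(0,\infty)$. So both limits vanish if $\zeta=\infty$.

Next, $L(x-\ln x)\le G_1(x)$ by \eqref{log}. Proposition \ref{conv} shows that $X_{\zeta-}>0$ whenever $\int_0^\zeta G_1(X_t)\dd t<\infty$. This completes (i).

If $\zeta<\infty$, the last integral is finite by (C2), because $X$ is bounded on $[0,\zeta)$. Hence $X_{\zeta-}>0$. Since $Z$ leaves every compact subset of $Q$ before $\zeta$, we must have $Y_{\zeta-}=0$. Then $Y_\zeta=0$ by Definition \ref{def}.
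\end{proof}

\begin{lemma}\label{access}
Let $c,\varepsilon>0$.
\begin{itemize}
\item[\rm(i)] The segment $(0,\varepsilon)\times\{c\}$ is accessible.
\item[\rm(ii)] If $\zeta=\infty$ almost surely, then the segment $\{c\}\times(0,\varepsilon)$ is accessible.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i). About the drifts $a_1(x)$ and $b_1(y)+\kappa(x)\theta(y)$, we use only that they are nonnegative and bounded on bounded sets. So the same proof, with the coordinates exchanged, gives (ii); the fact $Y_{\zeta-}=0$ is then replaced by $X_{\zeta-}=0$, which holds by Lemma \ref{life}(i).

Fix $R>X_0\vee\varepsilon$, $0<l<Y_0\wedge c$, and $k>0$ with $\nu((0,k])>0$.

\smallskip
{\bf Step 1.} We find a bounded function $g\ge0$, positive exactly on $(l,\infty)$, and a constant $C>0$ such that for $x\le R$,
\begin{equation}\label{g}
L_2g\ge0\quad\text{if }y\le c,\qquad L_2g\ge-Cg\quad\text{for all }y.
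\end{equation}
For an integer $j\ge3$, let $g\in C^2$ be nondecreasing, equal to $[(y-l)^+]^j$ on $(0,c+k]$, and constant on $[c+k+1,\infty)$. For $y\le l$, the functions $g,g',g''$ vanish, so $L_2g\ge0$.

Let $l<y\le c$. Then $K_zg(y)\ge\frac12z^2g''(y)$ for $z\le k$ by Taylor's formula, and $K_zg(y)\ge-zg'(y)$ for $z>k$ by monotonicity. Since $g'(y)\le cg''(y)/(j-1)$, we get
\[
\frac{L_2g}{g''(y)}\ge\frac12\Big[b_2(y)+b_3(y)\int_{(0,k]}z^2\nu(\dd z)\Big]-\frac c{j-1}\Big[b_1(y)+\kappa(x)\theta(y)+b_3(y)\int_{(k,\infty)}z\,\nu(\dd z)\Big].
\]
The first bracket is bounded away from zero by (C3), and the second is bounded by (C1). Fix $j$ so large that the right side is nonnegative.

For $y>c$ we have $g(y)\ge g(c)>0$, while $L_2g$ is bounded, as it vanishes for $y\ge c+k+1$. This proves \eqref{g}.

\smallskip
{\bf Step 2.} We show that for a large integer $i\ge3$, the function $h(x):=[(R-x)^+]^i$ satisfies
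\begin{equation}\label{h}
L_1h\ge0\quad\text{for all }x,\qquad L_1h\ge Ch\quad\text{if }x\ge\varepsilon.
\end{equation}
Since $h$ is convex and nonincreasing, all three terms of $L_1h$ are nonnegative. Moreover $-h'\ge ih/R$ and $h''\ge i(i-1)h/R^2$, so $K_zh\ge(-h-zh')^+\ge(iz/R-1)^+h$. Therefore
\[
L_1h\ge h(x)\Big[\frac{i(i-1)}{2R^2}\,a_2(x)+a_3(x)\int_0^\infty(iz/R-1)^+\mu(\dd z)\Big].
\]
By (C3) and $\mu\ne0$, the bracket tends to infinity with $i$, uniformly on $[\varepsilon,R]$. Since $h=0$ beyond $R$, \eqref{h} follows.

\smallskip
{\bf Step 3.} Let $F(x,y):=h(x)g(y)$ and $U:=(0,\varepsilon)\times(c,\infty)$. By \eqref{g} and \eqref{h}, $LF=gL_1h+hL_2g\ge0$ on $Q\setminus U$. If $U$ were not accessible, \eqref{ito} would give
\[
0<F(Z_0)\le\E[F(Z_{\zeta_n})],\qquad n\ge1.
\]
But the right side tends to $0$, because $F$ is bounded, $F=0$ for $y\le l$, and $Y_{\zeta-}=0$. So $U$ is accessible.

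Now apply Proposition \ref{trap} with $V=x$ and $\eta=\varepsilon$. For some $s$, with positive probability, $s<\zeta$, $Y_s>c$ and $X_t<\varepsilon$ for all $t\in[s,\zeta)$. On this event $Y$ takes the value $c$ during $(s,\zeta)$, because it tends to $0$ and has no negative jumps.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $V=y-\ln y$. By \eqref{log}, $LV\le G_2+I$, which is bounded on bounded subsets of $Q$ by (C1), (C2) and the hypothesis. The path of $Z$ is bounded on $[0,\zeta)$ by Lemma \ref{life}. So on $\{\zeta<\infty\}$, Proposition \ref{conv} shows that $V(Z_t)$ has a finite limit, which is incompatible with $Y_{\zeta-}=0$. Hence $\tau_0^Y=\zeta=\infty$ almost surely. \qed

\subsection{Proof of Theorem \ref{B}}

Fix $c\in(c_1,c^*)$ and $0<r<1-\vartheta$, and add $y^r$ to Volterra's classical function:
\[
V(x,y):=\frac xc-1-\ln\frac xc+y^r\ge0.
\]
By \eqref{log} and Lemma \ref{power}, $LV\le G_1(x)-r\kappa(x)\theta(y)y^{r-1}$. Since $\vartheta+r-1<0$, this tends to $-\infty$ as $y\to0$, uniformly in $x\in[c_1,c^*]$. The sets $D=\{V<\eta\}$ shrink to the point $(c,0)$ as $\eta\to0$. So we can fix $\eta>0$ such that $x>c_1$ and $LV\le0$ on $D$.

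Suppose that $\zeta=\infty$ almost surely. The open set $D$ contains $\{c\}\times(0,\eta^{1/r})$, so it is accessible by Lemma \ref{access}(ii). By Proposition \ref{trap}, with positive probability $X_t>c_1$ for all large $t$. This contradicts Lemma \ref{life}(i). \qed

\subsection{Proof of Theorem \ref{C}}

Here and in the next proof we assume, as we may, that $c^*\le1$. We write $w:=y/x^\beta$. The exponent $\beta$ is chosen so that
\begin{equation}\label{scale}
y^q=x^{\beta q}w^q,\qquad x^\varkappa y^{\vartheta-1}=x^{\beta q}w^{\vartheta-1}.
\end{equation}

The hypothesis says that $p\ge\beta q$ and $\lim_{x\to0}\beta ax^{p-\beta q}<m$. Hence there are $0<r<(1-\vartheta)\wedge\frac12$ and $0<\varepsilon\le c^*$ such that
\[
\beta(1+\beta r)ax^p\le(1-2r)m\,x^{\beta q},\qquad 0<x\le\varepsilon.
\]
Let $V=w^r$. On $(0,\varepsilon]^2$, Lemma \ref{power}, Condition \ref{cond}(i) and \eqref{scale} give
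\begin{align*}
LV&\le rw^r\big[\beta(1+\beta r)G_1(x)-(1-r)G_2(y)-I(x,y)\big]\\
&\le rw^rx^{\beta q}\big[(1-2r)m-(1-r)\Phi(w)\big]\le-r^2x^{\beta q}w^r\Phi(w).
\end{align*}
Now $w^r\Phi(w)=bw^{q+r}+c_\theta w^{r+\vartheta-1}\ge b\wedge c_\theta$, because the two exponents have opposite signs. Also $x^{\beta q}\ge x^p\ge G_1(x)/a$. Thus $LV\le-c'G_1(x)$ on $(0,\varepsilon]^2$ for some $c'>0$.

On $\{\zeta=\infty\}$ we have $Z_t\in(0,\varepsilon]^2$ for all large $t$, by Lemma \ref{life}(i). So $\int_0^\infty(LV)^+(Z_t)\dd t<\infty$ on this event, and Proposition \ref{conv} yields $\int_0^\infty G_1(X_t)\dd t<\infty$. This contradicts the last assertion of Lemma \ref{life}(i). Hence $\Prob\{\zeta=\infty\}=0$. \qed

\subsection{Proof of Theorem \ref{D}}

Increasing $p$ only weakens the lower bound on $G_1$. So we may assume that either $0<p<\beta q$, or $p=q=0$ and $b<\beta a$. Choose successively
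\begin{itemize}
\item $a'\in(0,\beta a)$, with $a'>b$ if $p=q=0$;
\item $r\in(0,1/\beta)$ with $(1+r)a'<\beta(1-\beta r)a$;
\item $\delta\in(0,1)$, with $\delta<r(\beta q/p-1)$ if $p>0$.
\end{itemize}
Following \cite{XYZ}, take $V:=w^{-r}+y^\delta$, and let $D:=\{V<\eta\}$ with $0<\eta<1$. On $D$, the quantities $y$, $1/w$ and $x^\beta=y/w$ are uniformly small when $\eta$ is small. We claim that $LV\le0$ on $D$ for small $\eta$.

By Condition \ref{cond}(ii), \eqref{scale} and $p\le\beta q$, we have $I(x,y)\le c_\theta w^{\vartheta-1}x^p$ on $D$. The factor $c_\theta w^{\vartheta-1}$ is less than $\beta(1-\beta r)a-(1+r)a'$ if $\eta$ is small. Then Lemma \ref{power} gives
\begin{align*}
LV&\le rw^{-r}\big[(1+r)G_2(y)+I(x,y)-\beta(1-\beta r)G_1(x)\big]-\delta(1-\delta)y^\delta G_2(y)\\
&\le r(1+r)w^{-r}\big[G_2(y)-a'x^p\big]-\delta(1-\delta)y^\delta G_2(y).
\end{align*}
This is nonpositive where $G_2(y)\le a'x^p$, which is all of $D$ if $p=q=0$. At any other point of $D$ we have $p>0$ and $a'x^p<by^q$, so that
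\[
w^{-r}=x^{\beta r}y^{-r}\le(b/a')^{\beta r/p}\,y^{r(\beta q/p-1)}.
\]
The exponent of $y$ exceeds $\delta$. For small $\eta$ we therefore have $r(1+r)w^{-r}\le\delta(1-\delta)y^\delta$ at such points, and again $LV\le0$. This proves the claim.

Fix $c>0$ with $c^\delta<\eta$. The open set $D$ contains $(0,\varepsilon)\times\{c\}$ for some $\varepsilon>0$, so it is accessible by Lemma \ref{access}(i). By Proposition \ref{trap}, with positive probability $Z$ stays in $D$ from some time $s<\zeta$ until $\zeta$. Since $x^\beta<y$ on $D$ and $Y_{\zeta-}=0$, we have $X_{\zeta-}=0$ on this event. By Lemma \ref{life}, this forces $\tau_0^Y=\zeta=\infty$. \qed

\end{document}
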